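\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{A Solution of F\"uredi's Triangle Problem\\ for Large Steiner Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"uredi asked whether the blocks of every Steiner triple system can be partitioned into triangles, with at most two blocks left over. We show that the answer is yes for all but finitely many Steiner systems $S(2,k,v)$ with $3\le k<v$, with no bound on the block size. For fixed $k$ we obtain the corresponding decomposition into copies of the expansion of any given graph.
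\end{abstract}

\section{Introduction}

A \emph{Steiner system} $S(2,k,v)$ consists of $v$ points and a family of $k$-sets of points, called \emph{blocks}, such that any two points $x,y$ lie in exactly one block $B_{xy}$. We always assume that $3\le k<v$, and we write $b$ for the number of blocks. For $k=3$ we speak of a \emph{Steiner triple system}. A point outside a given block lies in at least $k$ blocks. Hence $v\ge k(k-1)+1$, and in particular $k\le 2\sqrt v$.

Let $F$ be a $k$-uniform hypergraph. An \emph{$F$-decomposition} of a Steiner system is a partition of its blocks into copies of $F$. It can exist only if the number of edges of $F$ divides $b$. For blocks of size two the host would be a complete graph, and Wilson~\cite{W76} settled that case for large orders. For $k\ge3$ there are many systems of each large admissible order, and one would like to know which $F$ decompose all of them. Hor\'ak and Rosa~\cite{HR88} studied this question for small configurations in triple systems, and Griggs, de Resmini and Rosa~\cite{GRR92} considered configurations of four blocks.

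The smallest configuration containing a cycle is the \emph{triangle}, which consists of three pairwise intersecting blocks with no common point. The following problem is attributed to F\"uredi, see~\cite{CR99,MPZ87}.

\begin{problem}[F\"uredi]\label{problem}
Does every Steiner triple system with $b$ blocks contain $\lfloor b/3\rfloor$ triangles, no two of which share a block?
\end{problem}

In 1987, Mullin, Poplove and Zhu~\cite{MPZ87} constructed a system with this property for each admissible order. To our knowledge, no answer covering all systems of a given large order has appeared. We give one, and it holds for all block sizes at once.

\begin{theorem}\label{thm:triangles}
There is an absolute constant $v_0$ such that every Steiner system $S(2,k,v)$ with $v\ge v_0$ contains $\lfloor b/3\rfloor$ triangles, no two of which share a block. The blocks that are left over may be chosen in advance.
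\end{theorem}

Our proof gives no usable value for $v_0$, so it leaves Problem~\ref{problem} open for finitely many systems.

The \emph{$k$-expansion} $H^{(k)}$ of a graph $H$ is obtained by adding $k-2$ new points to each edge, with different edges receiving disjoint sets of points. A triangle is the $k$-expansion of $K_3$. For fixed $k$, Wilson's theorem has the following analogue.

\begin{theorem}\label{thm:expansions}
Let $k\ge3$, and let $H$ be a graph with $m\ge1$ edges and no isolated vertices. If $v$ is large enough, then every Steiner system $S(2,k,v)$ in which $m$ divides $b$ has an $H^{(k)}$-decomposition.
\end{theorem}

Unlike in Wilson's theorem, the degrees of $H$ impose no condition. For triple systems, Theorem~\ref{thm:expansions} covers all loose cycles of fixed length and all configurations of at most three blocks. It does not extend to arbitrary configurations, since there are arbitrarily large triple systems with no Pasch configuration~\cite{GGW00}.

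Both theorems come from a result on arcs.

\begin{definition}
A \textbf{$q$-arc} is a set of $q$ points, no three of which lie in a block. The $\binom q2$ blocks that contain two points of a $q$-arc form a \textbf{complete $q$-gon}.
\end{definition}

\begin{theorem}\label{thm:main}
For every $q\ge3$ there is $v_0$ with the following property. In a Steiner system $S(2,k,v)$ with $v\ge v_0$, let $\LL$ be a set of fewer than $q^2$ blocks such that $\binom q2$ divides $b-|\LL|$. Then the blocks outside $\LL$ can be partitioned into complete $q$-gons.
\end{theorem}

The proof rests on Keevash's theorem on clique decompositions. Let $G$ be a graph with $n$ vertices and density $d=|E(G)|/\binom n2$. It is \emph{$(c,h)$-typical} if every nonempty set $S$ of at most $h$ vertices has $(1\pm |S|c)d^{|S|}n$ common neighbours. It is \emph{$K_q$-divisible} if $\binom q2$ divides $|E(G)|$ and $q-1$ divides every degree.

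\begin{theorem}[Keevash~\cite{K14}]\label{thm:keevash}
For every $q\ge 3$ there are $c_0,\alpha>0$ and positive integers $h,n_0$ such that the following holds. Let $G$ be a $K_q$-divisible $(c,h)$-typical graph on $n\ge n_0$ vertices with density $d>n^{-\alpha}$, where $c<c_0d^{h^2}$. Then $G$ has a $K_q$-decomposition.
\end{theorem}

Glock, K\"uhn, Lo and Osthus~\cite{GKLO23} gave another proof for densities bounded away from zero, which is the case needed when $k$ is fixed.

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
A complete $3$-gon is a triangle. Apply Theorem~\ref{thm:main} with $q=3$ and any set $\LL$ of $b-3\lfloor b/3\rfloor$ blocks.
\end{proof}

\section{Definitions and sketch of proof}\label{sec:sketch}

A Steiner system is too sparse as a hypergraph for the general decomposition theorems to apply to it. We therefore represent each block by one pair of its points, and decompose the graph formed by these pairs. In Section~\ref{sec:random} we choose the pairs at random, which makes the graph typical. In Section~\ref{sec:repair} we change a few of them to make it divisible, and deduce Theorem~\ref{thm:main}. In Section~\ref{sec:split} we split complete polygons into expansions, and deduce Theorem~\ref{thm:expansions}.

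\subsection*{Step 1: Finding a typical selection}

\begin{definition}
Let $X$ be a set of points. A \textbf{selection} on $X$ is a map $\sigma$ that assigns to each block $B$ a pair $\sigma(B)\subseteq B\cap X$. We write $G_\sigma$ for the graph on $X$ whose edges are these pairs.
\end{definition}

The edges of $G_\sigma$ correspond bijectively to the blocks, and each block contains exactly one edge. The vertex set of a $q$-clique of $G_\sigma$ is therefore a $q$-arc, and the edges of the clique correspond to a complete $q$-gon.

For small $k$ we take $X$ to be the set of all points. For large $k$ this would make $G_\sigma$ too sparse, so we take a random subset instead. To be able to adjust degrees later, we also need many points of the following kind.

\begin{definition}
Let $x,y\in X$ be distinct. A point $z\in X\setminus B_{xy}$ is a \textbf{relay} from $x$ to $y$ if $\sigma(B_{xz})$ contains $x$ but not $z$, and $\sigma(B_{zy})$ contains $z$ but not $y$.
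\end{definition}

\begin{lemma}\label{lem:random}
Let $h$ be a positive integer, let $0<\beta\le 1/(200h^2)$, let $v$ be large in terms of $h$ and $\beta$, and put $s=v^\beta$. For every Steiner system $S(2,k,v)$ there are real numbers $N\ge\sqrt v$ and $\pi\in[s^{-3},1]$, a set $X$ of points, and a selection $\sigma$ on $X$ such that:
\begin{enumerate}
\item[(1)] $|X|=N\pm N^{2/3}$, and $3\le|B\cap X|\le 2s$ for every block $B$;
\item[(2)] every $S\subseteq X$ with $1\le|S|\le h$ has $\pi^{|S|}N\pm3N^{2/3}$ common neighbours in $G_\sigma$;
\item[(3)] for all distinct $x,y\in X$ there are at least $N^{0.9}$ relays from $x$ to $y$.
\end{enumerate}
\end{lemma}

Since $N\ge\sqrt v$, the parameters of this lemma satisfy
\begin{equation}\label{eq:s}
s\le N^{2\beta}\le N^{0.01}.
\end{equation}

\subsection*{Step 2: Correcting the degrees}

Let $z$ be a relay from $x$ to $y$. Replace $x$ by $z$ in $\sigma(B_{xz})$, and replace $z$ by $y$ in $\sigma(B_{zy})$. The result is again a selection. The degree of $x$ has dropped by one, the degree of $y$ has risen by one, and all other degrees are unchanged. We call this operation a \emph{transfer}. Transfers allow us to correct all degrees modulo $q-1$. If they are spread evenly over the points, then the graph stays typical.

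\begin{lemma}\label{lem:repair}
Let $q$ and $\LL$ be as in Theorem~\ref{thm:main}, and let $N,X,\sigma$ be given by Lemma~\ref{lem:random}. If $v$ is also large in terms of $q$, then there is a selection $\tau$ on $X$ such that:
\begin{enumerate}
\item[(1)] the graph on $X$ with edges $\tau(B)$, $B\notin\LL$, is $K_q$-divisible;
\item[(2)] every point of $X$ lies in at most $2\sqrt N$ blocks $B$ with $B\in\LL$ or $\tau(B)\ne\sigma(B)$.
\end{enumerate}
\end{lemma}

\subsection*{Step 3: Splitting complete polygons}

A copy of $H$ drawn on an arc need not give a copy of $H^{(k)}$, because the blocks through two disjoint edges may meet outside the arc. Theorem~\ref{thm:main} gives no control over these intersections. However, a sufficiently large complete polygon can always be split in a way that avoids them.

\begin{lemma}\label{lem:split}
For $k$ and $H$ as in Theorem~\ref{thm:expansions}, there is $q\ge3$ such that every complete $q$-gon in a Steiner system with block size $k$ can be partitioned into copies of $H^{(k)}$.
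\end{lemma}

For $k=3$, colouring each pair of the arc by the third point of its block gives a proper edge-colouring of $K_q$. In that case Lemma~\ref{lem:split} follows from Yuster's theorem on rainbow decompositions~\cite{Y08}. We give a proof for all $k$ that uses random relabellings of the decompositions provided by Wilson's theorem.

\section{Finding a typical selection}\label{sec:random}

We use two forms of the bounded differences inequality, see~\cite{M98,Wa16}.

\begin{proposition}\label{prop:conc}
Let $f$ be a function of $M$ independent random variables, and suppose that changing one variable changes $f$ by at most $a$. Then for every $t>0$,
\[
\PP[\,|f-\EE f|\ge t\,]\le 2\exp\left(-\frac{2t^2}{a^2M}\right).
\]
If each variable is $1$ with probability $p$ and $0$ otherwise, then also
\[
\PP[\,|f-\EE f|\ge t\,]\le 2\exp\left(-\frac{t^2}{2a^2pM+2at/3}\right).
\]
\end{proposition}

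\begin{proof}[Proof of Lemma~\ref{lem:random}]
Put $p=\min\{1,s/k\}$ and $N=pv$. As $k\le2\sqrt v$ and $s\ge2$, we have $N\ge\sqrt v$. Let $Z$ be a binomial random variable with parameters $k-2$ and $p$, and define
\[
\pi=\EE\left[\binom{Z+2}{2}^{-1}\right].
\]
We have $\EE Z\le s$, so $Z\le 2s$ with probability at least $1/2$. Thus $1\ge\pi\ge(2s+2)^{-2}\ge s^{-3}$.

Put each point into $X$ independently with probability $p$. If $p=1$, then $3\le k\le s$ and (1) is immediate. Otherwise $|X|$ has mean $N$ and each $|B\cap X|$ has mean $s=v^\beta$. There are fewer than $v^2$ blocks, so by Chernoff's inequality (1) holds with probability $1-o(1)$. When it holds, choose each $\sigma(B)$ independently and uniformly among the pairs in $B\cap X$.

Properties (2) and (3) consist of at most $N^{O(1)}$ conditions. It suffices to show that each of them fails, while (1) holds, with probability $\exp(-\Omega(N^{1/3}))$.

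\medskip\noindent\emph{Property (2).}
Fix a set $S$ of points with $1\le|S|\le h$, and condition on $S\subseteq X$. Let $Y$ be the set of points outside $S$ that lie in no block through two points of $S$. Then $v-h^2k\le|Y|\le v$. A block contains only one edge of $G_\sigma$, so every common neighbour of $S$ belongs to $Y$. Define
\[
f(X)=\sum_{y\in Y\cap X}\ \prod_{x\in S}\binom{|B_{xy}\cap X|}{2}^{-1}.
\]
For $y\in Y$, the blocks $B_{xy}$ with $x\in S$ are distinct, any two of them meet only in $y$, and $B_{xy}\cap S=\{x\}$. Given that $y\in X$, the numbers $|B_{xy}\cap X|$ are therefore independent copies of $Z+2$. Since $pk\le s$, it follows that
\[
\EE f=p|Y|\pi^{|S|}=\pi^{|S|}N\pm h^2s.
\]

Suppose a point $z\notin S$ is added to or removed from $X$. This affects only those terms of $f$ for which $y$ lies in one of the blocks $B_{xz}$ with $x\in S$. Fix such an $x$ and put $j=|B_{xz}\cap X|$. If $j=1$ there are no terms with $y\in B_{xz}$. Otherwise there are at most $j-1$ of them, and their sum is at most $(j-1)/\binom j2\le1$. So the affected terms have a sum between $0$ and $h$ both before and after the change, and $f$ changes by at most $h$. By the second inequality of Proposition~\ref{prop:conc}, we have $|f-\EE f|\le N^{2/3}$ except with probability $\exp(-\Omega(N^{1/3}))$.

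Now fix $X\supseteq S$ satisfying (1). The number of common neighbours of $S$ in $G_\sigma$ has mean $f(X)$. It depends only on the choices for the blocks meeting $S$. Each such block contains at least three points of $X$, so there are at most $h|X|$ of them. Changing one choice deletes one edge and adds one edge, and so changes the number of common neighbours by at most $2$. By the first inequality of Proposition~\ref{prop:conc}, this number is $f(X)\pm N^{2/3}$ except with probability $\exp(-\Omega(N^{1/3}))$. Finally $h^2s\le N^{2/3}$ by~\eqref{eq:s}, so the three errors add up to at most $3N^{2/3}$.

\medskip\noindent\emph{Property (3).}
Fix $X$ satisfying (1) and distinct $x,y\in X$. Let $z\in X\setminus B_{xy}$. The blocks $B_{xz}$ and $B_{zy}$ are distinct. Each of them contains at least three points of $X$, so at least one of its at most $2s^2$ pairs in $X$ is as required in the definition of a relay. The expected number of relays from $x$ to $y$ is thus at least
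\[
\frac{|X|-2s}{4s^4}\ge\frac{N}{5s^4}\ge 2N^{0.9}.
\]
The number of relays depends on the choices for at most $2|X|$ blocks, namely those through $x$ or $y$. Each choice affects it by at most $2s$. By Proposition~\ref{prop:conc} and~\eqref{eq:s}, it is smaller than $N^{0.9}$ with probability at most $\exp(-\Omega(N^{0.8}/s^2))\le\exp(-\Omega(N^{1/3}))$.
\end{proof}

\section{Correcting the degrees}\label{sec:repair}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Write $X=\{x_1,\dots,x_n\}$, where $n\le 2N$. In this proof, degrees refer to the graph formed by the currently selected pairs of the blocks outside $\LL$. We start from $\sigma$ and treat $i=1,\dots,n-1$ in turn. At stage $i$, let $r\in\{0,\dots,q-2\}$ be the residue of the degree of $x_i$ modulo $q-1$. We make $r$ transfers from $x_i$ to $x_{i+1}$, choosing the relays as follows.

Call a block \emph{touched} if it belongs to $\LL$ or has been involved in a transfer. Call a point of $X$ \emph{heavy} if it lies in at least $\sqrt N$ touched blocks. For each transfer we take a point $z$ that is a relay from $x_i$ to $x_{i+1}$ with respect to $\sigma$, and for which the blocks $B_{x_iz}$ and $B_{zx_{i+1}}$
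\begin{itemize}
\item are both untouched, and
\item contain no heavy point other than $x_i$ and $x_{i+1}$.
\end{itemize}
Untouched blocks still carry their original pairs, so such a point $z$ is also a relay for the current selection.

We show that there is always a suitable $z$. Suppose that all transfers so far have followed the rule. No point is heavy at the start, since $|\LL|<q^2$. Each transfer touches two blocks. Once a point $x_j$ is heavy, further blocks through it are touched only at stages $j-1$ and $j$, at most one per transfer. Hence every point of $X$ lies in at most $\sqrt N+2+2q\le2\sqrt N$ touched blocks.

There are at most $q^2+2qn\le 6qN$ touched blocks, and each has at most $2s$ points in $X$. So there are at most $12qs\sqrt N$ heavy points. The touched blocks through $x_i$ or $x_{i+1}$ exclude at most $4\sqrt N\cdot2s$ choices of $z$. A heavy point $w\notin\{x_i,x_{i+1}\}$ excludes only the at most $4s$ points of $X$ in $B_{x_iw}\cup B_{wx_{i+1}}$. By~\eqref{eq:s}, the total number of excluded points is at most
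\[
8s\sqrt N+48qs^2\sqrt N<N^{0.9}.
\]
By Lemma~\ref{lem:random}(3),2 a suitable relay remains.

Let $\tau$ be the final selection. The bound on the number of touched blocks through a point gives (2). After stage $i$, the degree of $x_i$ is divisible by $q-1$, and no later transfer changes it. The graph has $b-|\LL|$ edges, which is a multiple of $\binom q2$. Its degree sum is therefore divisible by $q-1$, and so is the degree of $x_n$. This proves (1).
\end{proof}

It remains to check the hypotheses of Keevash's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c_0,\alpha,h,n_0$ from Theorem~\ref{thm:keevash}, put $\beta=\min\{\alpha/10,\,1/(200h^2)\}$, and let $v$ be large. All these parameters depend only on $q$. Apply Lemmas~\ref{lem:random} and~\ref{lem:repair}. Let $G$ be the resulting $K_q$-divisible graph on $X$, let $n=|X|$, and let $d$ be the density of $G$.

By Lemma~\ref{lem:repair}(2), the neighbourhoods of a point in $G$ and in $G_\sigma$ differ in at most $4\sqrt N$ elements. Consequently a set $S\subseteq X$ with $1\le|S|\le h$ has
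\[
\pi^{|S|}N\pm\bigl(3N^{2/3}+4h\sqrt N\bigr)=\pi^{|S|}n\pm5N^{2/3}
\]
common neighbours in $G$. By~\eqref{eq:s} we have $\pi^h\ge N^{-6\beta h}\ge N^{-0.03}$. This number is therefore $(1\pm\eta)\pi^{|S|}n$, where $\eta=N^{-1/4}$.

The case $|S|=1$ gives $d=(1\pm2\eta)\pi$. It follows that $G$ is $(4h\eta,h)$-typical. Moreover,
\[
d\ge \pi/2\ge N^{-7\beta}>n^{-\alpha}
\qquad\text{and}\qquad
c_0d^{h^2}\ge c_0N^{-0.035}>4h\eta.
\]
By Theorem~\ref{thm:keevash}, the graph $G$ has a $K_q$-decomposition. The edges of $G$ correspond bijectively to the blocks outside $\LL$. As noted in Section~\ref{sec:sketch}, each clique of the decomposition corresponds to a complete $q$-gon.
\end{proof}

\section{Splitting complete polygons}\label{sec:split}

We need the following consequence of Wilson's theorem.

\begin{theorem}[Wilson~\cite{W76}]\label{thm:wilson}
For every graph $J$ with at least one edge, there are infinitely many $n$ such that the edges of $K_n$ can be partitioned into copies of $J$.
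\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
By Theorem~\ref{thm:wilson}, we can choose $r\ge12$ such that $K_r$ has an $H$-decomposition and
\begin{equation}\label{eq:r}
70\,r^2\binom{|V(H)|}{4}<\binom r4.
\end{equation}
Then choose $q$, large in terms of $k$ and $r$, such that $K_q$ has a $K_r$-decomposition. The implicit constants below depend only on $k$ and $r$.

Let $A$ be a $q$-arc. Call a set of four points of $A$ a \emph{conflict} if it can be written as $\{w,x,y,z\}$ with $B_{wx}\cap B_{yz}\ne\emptyset$. Suppose that $w,x,y$ are given. At most $k$ blocks through $y$ meet $B_{wx}$, and each of them contains at most one further point of $A$. There are thus at most $k$ choices for $z$. It follows that any three points of $A$ lie in at most $3k$ conflicts.

\medskip\noindent\textbf{Claim.} \emph{The complete graph on $A$ has a $K_r$-decomposition in which each clique contains at most $70$ conflicts.}

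\medskip
Call a sequence $(C_1,C_2,C_3)$ of conflicts a \emph{chain} if $C_2\ne C_1$ and $C_3\not\subseteq C_1\cup C_2$. Its \emph{order} is $u=|C_1\cup C_2\cup C_3|\le12$. To count the chains of order $u$, first fix their intersection pattern, and then choose the new points of $C_1$, $C_2$ and $C_3$ in turn. Each $C_i$ has a new point, and there are at most $3k$ choices for its last one. So there are $O(q^{u-3})$ chains of order $u$.

Take any $K_r$-decomposition of the complete graph on $A$, and apply a uniformly random permutation of $A$ to it. A given set of $u$ points lies inside one of the cliques with probability at most
\[
q^2\binom ru\Big/\binom qu=O(q^{2-u}).
\]
The expected number of chains lying inside a clique is therefore $O(1/q)$. As $q$ is large, we can fix a permutation for which there is none. If a clique now contains two distinct conflicts, then all its conflicts lie in the union of these two. Hence it contains at most $\binom84=70$ conflicts. This proves the claim.

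Next, treat each clique of this decomposition separately. Take an $H$-decomposition of it, and apply a uniformly random permutation of its $r$ vertices. A given conflict lies in the vertex set of one of the copies of $H$ with probability at most $r^2\binom{|V(H)|}4/\binom r4$. By the claim and~\eqref{eq:r}, there is a permutation for which this happens to no conflict.

Altogether we obtain an $H$-decomposition of the complete graph on $A$ in which no copy has a conflict in its vertex set. Replace each edge $xy$ by the block $B_{xy}$. This gives a partition of the complete $q$-gon. Since $A$ is an arc, $B_{xy}$ meets $A$ only in $x$ and $y$. Within a copy of $H$, the blocks of two adjacent edges meet only in their common end, and the blocks of two disjoint edges are disjoint. Each part is therefore a copy of $H^{(k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansions}]
Take $q$ from Lemma~\ref{lem:split}, and let $v$ be large. An arc with fewer than $q$ points can be extended, because the blocks through its pairs cover fewer than $kq^2$ points. So the system contains a complete $q$-gon. By Lemma~\ref{lem:split}, it splits into copies of $H^{(k)}$. In particular, $m$ divides $\binom q2$.

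Since $m$ also divides $b$, the residue of $b$ modulo $\binom q2$ equals $jm$ for some $0\le j<\binom q2/m$. Let $\LL$ be the union of $j$ of the copies just found. By Theorem~\ref{thm:main}, the remaining blocks can be partitioned into complete $q$-gons. Splitting each of them by Lemma~\ref{lem:split} completes the $H^{(k)}$-decomposition.
\end{proof}

\end{document}
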